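\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Noise}{{\mathcal E}}
\newcommand{\Rec}{{\mathcal R}}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}

\begin{document}

\begin{center}
{\LARGE A short proof of discretization invariance

\vspace{.3cm}

for Besov space priors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\noindent{\sc Abstract.} {\it A function $U$ on the torus $\T^d$ is to be
estimated from $M=AU+\Noise$, where $A$ is linear and smoothing, $\Noise$ is
white noise, and $U$ has a $B^s_{pp}$ prior with $1\le p<\infty$. Lassas,
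Saksman and Siltanen proved that discretized posterior means converge to the
continuum posterior mean, with an error that is linear in the discretization
errors and polynomial in the norm of the data. We give a short, self-contained
proof of this theorem and of the stability estimate behind it. Outside a ball of
polynomial radius, the posterior density is bounded by a fixed function. Two
posteriors are then compared by drawing one sample from each and exchanging the
samples, which cancels the normalizing constants. The proof treats $p=1$ and
$p>1$ together, uses no differentiation, and lowers the degree of the polynomial.}

\medskip

{\bf Keywords.} Bayesian inversion, discretization invariance, Besov prior,
posterior stability, replica exchange

{\bf AMS classification.} 62F15, 65J22, 42C40

\vspace{1cm}

\section{Introduction}

Let $U$ be an unknown random function on $\T^d$, observed through the
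{\it continuum model}
\begin{equation}\label{cont}
  M=AU+\Noise .
\end{equation}
The operator $A$ is linear and smoothing, and the Gaussian white noise $\Noise$
is independent of $U$. An instrument returns a realization $m_k$ of $P_kM$, where
$P_k$ has finite rank, and a computer stores only a truncated wavelet expansion
$U_n=T_nU$. Inversion is therefore based on one of the {\it computational models}
\begin{equation}\label{comp}
  M_{kn}=P_kAU_n+P_k\Noise,\qquad \Theta_{kn}=P_kAU_n+\Noise .
\end{equation}
Discretization invariance requires that estimates computed from (\ref{comp})
approach those computed from (\ref{cont}).

All these estimates are given by one formula. For data $m$, linear operators $A$
and $G$, and a function $g$, put
\begin{equation}\label{F}
  \Phi(u)=\bra Au,m\cet-\tfrac12\|Au\|_{L^2}^2,\qquad
  F(m,A,G)=\frac{\E\big(g(GU)\,e^{\Phi(U)}\big)}{\E e^{\Phi(U)}} .
\end{equation}
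The {\it reconstructors} of Lassas, Saksman and Siltanen \cite{LSS} are
\begin{equation}\label{rec}
\begin{aligned}
  \Rec_M(g(U)|m)&=F(m,A,I),\\
  \Rec_{\Theta_{kn}}(g(U_n)|m_k)&=F(m_k,P_kAT_n,T_n).
\end{aligned}
\end{equation}
These are the versions of the conditional expectations that the formulas of Bayes
and Cameron--Martin produce, and we take (\ref{rec}) as their definition. If $P_k$
is an orthogonal projection and $m_k$ lies in its range, the second line also
equals $\Rec_{M_{kn}}(g(U_n)|m_k)$. Indeed, the likelihood
$\exp(-\frac12\|m_k-P_kAT_nu\|_{L^2}^2)$ is then a constant multiple of the
corresponding $e^{\Phi(u)}$.

The main theorem of \cite{LSS}, Theorem 19 in the arXiv numbering used below,
concerns $B^s_{pp}$ priors with $1\le p<\infty$. It gives the estimate
\begin{equation}\label{goal}
  \|\Rec_{\Theta_{kn}}(g(U_n)|m_k)-\Rec_M(g(U)|m)\|
  \le C(1+K)^{\gamma}\big[\eta_1(k)+\eta_2(n)+\eta_3(k)\big],
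\end{equation}
where $K$ bounds the data, $\gamma$ is explicit, and $\eta_1,\eta_2,\eta_3$
measure $I-P_k$, $I-T_n$ and $m-m_k$. We prove this as Theorem \ref{main}, with a
smaller exponent. Theorem \ref{stab} likewise contains the stability estimate
\cite[Theorem 17]{LSS}. No result of \cite{LSS} is assumed.

The difficulty in (\ref{goal}) is that the numerator and denominator of $F$ can be
exponentially large in $K$, while the bound for their ratio must be polynomial.
In \cite[Section 5]{LSS} the two are first bounded by an optimization with four
cases, and then differentiated along segments in the variables $(m,A,G)$. A
quotient rule leads to ratios of integrals. These are controlled by a logarithmic
moment inequality, a bound for the second moment of the likelihood, and a lower
bound for the denominator.

Our proof works with normalized posterior distributions and has two steps. First,
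$\Phi$ grows more slowly than $\|u\|^p$. Hence, outside a ball of explicit radius
$R$, the posterior density with respect to the prior is at most
$\exp(\frac14\|u\|^p)$, and the $j$th posterior moment is $O(R^j)$. Second, an
exact identity expresses the difference of two posterior expectations through one
sample from each posterior. It contains no normalizing constant, and (\ref{goal})
follows on inserting the moment bounds.

We turn to earlier work and to the origin of the ingredients. Besov priors were
introduced in \cite{LSS} after total variation priors had been found to depend on
the discretization \cite{LS}. Lasanen \cite{La} proved convergence of posteriors
in much greater generality. Following Stuart \cite{St}, stability and
approximation were studied for Besov priors and nonlinear problems in \cite{DHS},
where a scale parameter of the prior must exceed a threshold set by the
likelihood, and for priors with exponential tails in \cite{HN}. The general
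perturbation bounds of \cite{Sp,GHHH} have short proofs. However, their constants
combine upper bounds for the likelihood with negative powers of the normalizing
constant, so they do not yield the polynomial factor in (\ref{goal}).
Coordinatewise Lipschitz bounds for $p=1$ and direct observations appear in
\cite{DFG}. We know of no earlier proof of (\ref{goal}) besides the original one.

From \cite{LSS} we keep the product formula in Lemma \ref{expmom}, the idea of
splitting the data at a wavelet index in Lemma \ref{growth}, and the use of the
symmetry of the prior to bound the normalizing constant from below. Jensen's
inequality is used for such a lower bound in \cite{Sp}. Exchanging two samples is
the device behind replica Monte Carlo methods \cite{SW}. The weights in Lemma
\ref{swap} are those of Barker \cite{Ba}, and the lemma is a rearrangement of the
unbiasedness of the infinite swapping estimator, compare \cite[Lemma 2.3]{DWS}.
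Our contribution is to combine this identity with the pointwise tail bound
(\ref{tail}), which makes the rest of the original argument unnecessary.

Section \ref{sec:example} illustrates the argument on deblurring. The proof
occupies Sections \ref{sec:swap}--\ref{sec:conv}. Appendix \ref{app:w} discusses
the index that determines $\gamma$, and Appendix \ref{app:general} treats the
qualitative theorems of \cite{LSS} for general priors. The proof of (\ref{goal})
uses neither appendix.

All spaces are real, and expectations of vectors are Bochner integrals. We write
$L(X,Y)$ for the bounded operators from $X$ to $Y$ and $\|\cdot\|_{X\to Y}$ for
their norm.

\section{Example: deblurring with a Laplace wavelet prior}\label{sec:example}

Let $A$ be convolution with a smooth kernel on $\T^2$. Under the $B^1_{11}$ prior
the wavelet coefficients of $U$ are independent with density $\frac12e^{-|x|}$.
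The obvious bound $\Phi(u)\le CK\|u\|$ is then useless for large $K$, because
$\E e^{\lambda\|U\|}=\infty$ for large $\lambda$.

The quadratic term of $\Phi$ improves the bound to $CK^{2-\sigma}\|u\|^\sigma$,
with $\sigma>0$ as small as we please. The prior therefore dominates the
likelihood beyond a radius $R$ of order $K^{(2-\sigma)/(1-\sigma)}$. Inside this
radius, a perturbation of $(m,A)$ of size $\delta$ changes $\Phi$ by
$O(R^2\delta)$, so one expects the posterior mean to move by $O(R^3\delta)$.
Corollary \ref{deblur} confirms this: any exponent above $6$ works in
(\ref{goal}), where \cite[Corollary 20]{LSS} requires one above $11$.

\section{General comparison of two posteriors}\label{sec:swap}

In this section $\mu$ is any probability measure, and $\Phi,\Phi'$ are any real
measurable functions such that $e^\Phi$ and $e^{\Phi'}$ are $\mu$-integrable. Let
$\rho$ and $\rho'$ be the probability densities, with respect to $\mu$, that are
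proportional to $e^\Phi$ and $e^{\Phi'}$. Set $\Delta=\Phi-\Phi'$.

\begin{lemma}\label{swap}
Let $V$ and $V'$ be independent with densities $\rho$ and $\rho'$. Let $f$ be a
measurable map into a separable Banach space, with $f(V)$ and $f(V')$ integrable.
Then
$$
  \E f(V)-\E f(V')
  =\E\Big[\big(f(V)-f(V')\big)\tanh\frac{\Delta(V)-\Delta(V')}2\Big].
$$
In particular,
\begin{equation}\label{swapineq}
  \|\E f(V)-\E f(V')\|
  \le\tfrac12\,\E\big[\|f(V)-f(V')\|\,|\Delta(V)-\Delta(V')|\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\rho(u)\rho'(u')$ and $y=\rho(u')\rho'(u)$. Then
$x/y=e^{\Delta(u)-\Delta(u')}$, so the hyperbolic tangent equals $(x-y)/(x+y)$.
The two sides of the identity thus differ by
$$
  \iint\big(f(u)-f(u')\big)\frac{2xy}{x+y}\,d\mu(u)\,d\mu(u').
$$
This integral converges absolutely, as $2xy/(x+y)\le2x$. It changes sign when $u$
and $u'$ are exchanged, so it is zero. Finally, $|\tanh z|\le|z|$.
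\end{proof}

\section{Prior and likelihood in Besov spaces}\label{sec:besov}

Let $(\psi_\ell)_{\ell\ge1}$ be an orthonormal wavelet basis of $L^2(\T^d)$,
numbered from coarse scales to fine. As in \cite{LSS}, the Besov norms of
$v=\sum v_\ell\psi_\ell$ are defined through the coefficients:
$$
  \|v\|_{B^s_{pp}}^p=\sum_{\ell\ge1}\ell^{ps/d+p/2-1}|v_\ell|^p,\qquad
  \|v\|_{B^s_{\infty\infty}}=\sup_{\ell\ge1}\ell^{s/d+1/2}|v_\ell| .
$$
The pairing is $\bra v,m\cet=\sum v_\ell m_\ell$. For $w\ge r>d/2$ the
definitions give
\begin{equation}\label{norms}
  \|v\|_{L^2}\le\|v\|_{B^r_{11}}\le\|v\|_{B^w_{11}},\qquad
  |\bra v,m\cet|\le\|v\|_{B^r_{11}}\|m\|_{B^{-r}_{\infty\infty}} .
\end{equation}

Fix $s\in\R$ and $1\le p<\infty$. The $B^s_{pp}$ {\it prior} is the distribution of
$$
  U=\sum_{\ell\ge1}\ell^{-(s/d+1/2-1/p)}\xi_\ell\psi_\ell ,
$$
where the $\xi_\ell$ are independent with density proportional to $e^{-|x|^p}$.

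\begin{lemma}\label{expmom}
If $\tilde t<s-d/p$, then $U$ takes values in $B^{\tilde t}_{pp}$ almost surely, and
$\E\exp\big(\frac12\|U\|^p_{B^{\tilde t}_{pp}}\big)<\infty$.
\end{lemma}

\begin{proof}
We have $\|U\|^p_{B^{\tilde t}_{pp}}=\sum\theta_\ell|\xi_\ell|^p$, where the
numbers $\theta_\ell=\ell^{-(s-\tilde t)p/d}\le1$ are summable. By independence
and scaling, the expectation equals $\prod(1-\theta_\ell/2)^{-1/p}<\infty$.
\end{proof}

\begin{lemma}\label{growth}
Let $w\ge r>d/2$, $\sigma=2r/(w+r)$ and $K>0$. If
$\|m\|_{B^{-r}_{\infty\infty}}\le K$ and $v\in B^w_{11}$, then
$$
  \bra v,m\cet-\tfrac12\|v\|_{L^2}^2\le\tfrac32K^{2-\sigma}\|v\|_{B^w_{11}}^\sigma .
$$
\end{lemma}

\begin{proof}
We may assume $v\ne0$. Define the real number $N>0$ by
$\|v\|_{B^w_{11}}=KN^{w+r}$. The left side is
$\sum(v_\ell m_\ell-\frac12v_\ell^2)$, and $|m_\ell|\le K\ell^{r/d-1/2}$. A term
with $\ell\le N^d$ is at most $\frac12m_\ell^2\le\frac12K^2N^{2r-d}$. A term with
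$\ell>N^d$ is at most $|v_\ell m_\ell|\le KN^{r-w}\ell^{w/d-1/2}|v_\ell|$. The sum
is therefore at most
\[
  \tfrac12K^2N^{2r}+KN^{r-w}\|v\|_{B^w_{11}}
  =\tfrac32K^2N^{2r}=\tfrac32K^{2-\sigma}\|v\|_{B^w_{11}}^\sigma .\qedhere
\]
\end{proof}

\section{Stability estimates for reconstructors}\label{sec:stab}

The following conditions on the indices and on $g$ are those of \cite{LSS}. They
are in force in this section and the next.

\medskip

\noindent{\bf Assumption A.} {\sl The variable $U$ has the $B^s_{pp}$ prior,
$t<\tilde t<s-d/p$, and $w\ge r>d/2$, with $w>r$ if $p=1$. Write
$X=B^{\tilde t}_{pp}$ and $Y=B^t_{pp}$. For some $c_g,q\ge0$ the map $g:Y\to Y$
satisfies}
\begin{align*}
  \|g(u)\|_Y&\le c_g(1+\|u\|_Y)^q,\\
  \|g(u)-g(u')\|_Y&\le c_g\|u-u'\|_Y\big(1+\max(\|u\|_Y,\|u'\|_Y)\big)^q .
\end{align*}

The condition on $w$ ensures that $\sigma=2r/(w+r)$ satisfies $\sigma<p$. From
here on the case $p=1$ needs no separate attention. In this section $C$ depends
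only on the indices, on $c_g$ and $q$, and on the order $j$ of a moment.

Given $K,a,b\ge1$, we consider triples $(m,A,G)$ with
\begin{equation}\label{ball}
  \|m\|_{B^{-r}_{\infty\infty}}\le K,\qquad
  \|A\|_{X\to B^w_{11}}\le a,\qquad \|G\|_{X\to Y}\le b,
\end{equation}
and define the radius
$$
  R=\max\big\{a^{2/p},\ (K^{2-\sigma}a^\sigma)^{1/(p-\sigma)}\big\}\ge1 .
$$

\begin{proposition}\label{moments}
Assume {\rm(\ref{ball})} and let $\Phi$ be as in {\rm(\ref{F})}. Then
$Z=\E e^{\Phi(U)}$ is finite and positive. If $V$ has density $\rho=e^\Phi/Z$ with
respect to the prior, then $\E\|V\|_X^j\le CR^j$ for every $j>0$.
\end{proposition}

\begin{proof}
Lemma \ref{growth} gives $\Phi(u)\le\frac32R^{p-\sigma}\|u\|_X^\sigma$. As
$\sigma<p$, Lemma \ref{expmom} shows that $Z<\infty$. Since $\E U=0$ and
$a^2\le R^p$, Jensen's inequality gives
$$
  \log Z\ge\E\Phi(U)=-\tfrac12\E\|AU\|_{L^2}^2\ge-c_0R^p,
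  \qquad c_0=\tfrac12\E\|U\|_X^2 .
$$
Hence $\log\rho(u)\le c_0R^p+\frac32R^{p-\sigma}\|u\|_X^\sigma$. Choose $c_1$ so
large that $c_0c_1^{-p}+\frac32c_1^{\sigma-p}\le\frac14$. Then
\begin{equation}\label{tail}
  \rho(u)\le\exp\big(\tfrac14\|u\|_X^p\big)\qquad\text{whenever }\|u\|_X\ge c_1R .
\end{equation}
Consequently
$\E\|V\|_X^j\le(c_1R)^j+\E\big[\|U\|_X^j\exp(\frac14\|U\|_X^p)\big]$, and the last
term is a finite constant by Lemma \ref{expmom}.
\end{proof}

In particular $F(m,A,G)=\E g(GV)$ is well defined.

\begin{theorem}\label{stab}
Let $(m,A,G)$ and $(m',A',G')$ both satisfy {\rm(\ref{ball})}, and put
$$
  \delta=\|m-m'\|_{B^{-r}_{\infty\infty}}+\|A-A'\|_{X\to B^r_{11}}
  +\|G-G'\|_{X\to Y}.
$$
Then
$$
  \|F(m,A,G)-F(m',A',G')\|_Y\le C\,b^qR^{q+1}(K+aR)\,\delta .
$$
\end{theorem}

\begin{proof}
Let $V,V'$ be independent samples from the two posteriors, and put
$W=1+\|V\|_X+\|V'\|_X$. The difference of the two log-likelihoods is
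$$
  \Delta(u)=\bra(A-A')u,m\cet+\bra A'u,m-m'\cet
  -\tfrac12\bra(A-A')u,(A+A')u\cet_{L^2}.
$$
By (\ref{norms}), $|\Delta(u)|\le\delta\|u\|_X(K+a+a\|u\|_X)$, and so
$|\Delta(V)-\Delta(V')|\le\delta W(K+aW)$. Also, $g(GV)$ and $g(GV')$ have norm at
most $c_g(bW)^q$. Thus (\ref{swapineq}) with $f=g\circ G$ gives
$$
  \|\E g(GV)-\E g(GV')\|_Y\le c_gb^q\delta\,\E\big[W^{q+1}(K+aW)\big].
$$
The Lipschitz condition on $g$ gives
$$
  \|\E g(GV')-\E g(G'V')\|_Y\le c_gb^q\delta\,\E W^{q+1}.
$$
Add the two estimates and use $\E W^j\le CR^j$, which holds by Proposition
\ref{moments}.
\end{proof}

To read off the exponents, note that $R\le K^{\beta_1}a^{\beta_2}$, where
$$
  \beta_1=\frac{2-\sigma}{p-\sigma},\qquad
  \beta_2=\max\Big(\frac2p,\frac\sigma{p-\sigma}\Big).
$$
The bound in Theorem \ref{stab} is therefore at most
$Cb^qK^{\gamma_0}a^{\alpha_0}\delta$, with
\begin{equation}\label{exponents}
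  \gamma_0=(q+1)\beta_1+\max(1,\beta_1),\qquad \alpha_0=1+(q+2)\beta_2 .
\end{equation}

\begin{remark}\label{compare}
Put $\kappa=w-r+2r(1-1/p)$, so that $p\kappa=(w+r)(p-\sigma)$. The exponents in
\cite[Theorems 17 and 19]{LSS} are
\begin{align*}
  \gamma&=1+\frac{2q+8}p\cdot\frac w\kappa=1+(q+4)\beta_1>\gamma_0,\\
  \alpha&=1+\frac{2q+8}p\max\Big(1,\frac r\kappa\Big)=1+(q+4)\beta_2>\alpha_0 .
\end{align*}
There $A$ and $A-A'$ are measured in $L(Y,B^w_{11})$, whose norm dominates both
norms used for them here. Letting $(m',A',G')\to(m,A,G)$ in Theorem \ref{stab}
thus gives the bound on the local Lipschitz constant of $F$ stated in
\cite[Theorem 17]{LSS}.
\end{remark}

\section{Convergence rates for Besov priors}\label{sec:conv}

Let $T_nv=\sum_{\ell\le n}v_\ell\psi_\ell$. These operators are contractions in all
the spaces above. We include the continuum model in the notation by setting
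$P_\infty=T_\infty=I$, $m_\infty=m$ and $\eta_i(\infty)=0$.

\medskip

\noindent{\bf Assumption B.} {\sl For some $\tilde r>r$ we have
$A\in L(Y,B^{\tilde r}_{11})$. The data $m$ and $m_k$ have norm at most $K$ in
$B^{-r}_{\infty\infty}$, where now $K\ge0$. The operators $P_k$ are linear, and
\begin{gather*}
  \|I-P_k\|_{B^{\tilde r}_{11}\to B^r_{11}}\le\eta_1(k),\qquad
  \|I-T_n\|_{X\to Y}\le\eta_2(n),\\
  \|m-m_k\|_{B^{-r}_{\infty\infty}}\le\eta_3(k),
\end{gather*}
where $\eta_1,\eta_2,\eta_3$ tend to zero. The index $w$ is chosen so that, for
some $a\ge1$,}
\begin{equation}\label{w}
  \|P_kAT_n\|_{Y\to B^w_{11}}\le a\qquad\text{\sl for }1\le k,n\le\infty .
\end{equation}

Condition (\ref{w}) only makes the meaning of $w$ explicit. The statement of
\cite[Theorem 19]{LSS} does not specify this index, and its proof needs the
operators $P_kAT_n$ to lie in a bounded subset of $L(Y,B^w_{11})$. Under the
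hypotheses of that theorem a suitable $w$ always exists. For $p>1$ the choice
$w=r$ works, since $\eta_1$ is bounded. If the $P_k$ are uniformly bounded on
$B^{\tilde r}_{11}$, which \cite{LSS} assumes when $p=1$, then every
$w\in(r,\tilde r]$ works. Appendix \ref{app:w} shows that (\ref{w}) cannot be
replaced by a condition on $A$ alone.

\begin{theorem}\label{main}
Under Assumptions A and B, and with $\gamma_0$ from {\rm(\ref{exponents})},
\begin{multline*}
  \|\Rec_{\Theta_{kn}}(g(U_n)|m_k)-\Rec_M(g(U)|m)\|_{B^t_{pp}}\\
  \le C(1+K)^{\gamma_0}\big[\eta_1(k)+\eta_2(n)+\eta_3(k)\big].
\end{multline*}
The constant depends only on the indices and on $c_g$, $q$, $a$ and
$\|A\|_{Y\to B^{\tilde r}_{11}}$. In addition, $\Rec_{\Theta_{kn}}(g(U_n)|m_k)$
converges in $B^t_{pp}$ as $n\to\infty$ for each fixed $k$, and as $k\to\infty$
for each fixed $n$.
\end{theorem}

\begin{proof}
Write $F_{kn}=F(m_k,P_kAT_n,T_n)$ for $1\le k,n\le\infty$. All these triples
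satisfy (\ref{ball}) with the constants $1+K$, $a$ and $1$. Replacing $n$ by
$\infty$ moves the triple by $\delta\le(a+1)\eta_2(n)$. Replacing $k$ by $\infty$
moves it by $\delta\le\|A\|_{Y\to B^{\tilde r}_{11}}\eta_1(k)+\eta_3(k)$. Theorem
\ref{stab} gives
\begin{align*}
  \|F_{kn}-F_{k\infty}\|_Y&\le C(1+K)^{\gamma_0}\eta_2(n),\\
  \|F_{kn}-F_{\infty n}\|_Y&\le C(1+K)^{\gamma_0}[\eta_1(k)+\eta_3(k)].
\end{align*}
This proves that the two partial limits exist. Adding the first inequality to the
second with $n=\infty$ proves the estimate.
\end{proof}

Since $\gamma_0<\gamma$, we have proved (\ref{goal}). The posterior mean is the
case $g(u)=u$, $q=1$. We now return to the setting of Section \ref{sec:example}.

\begin{corollary}\label{deblur}
Let $p=s=1$, $d=2$, $t<\tilde t<-1$ and $P_k=T_k$, and suppose that
$A\in L(Y,B^w_{11})$ for every $w$.

\noindent{\rm(i)} For $g(u)=u$, Theorem \ref{main} holds with any $\lambda>6$ in
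place of $\gamma_0$.

\noindent{\rm(ii)} Let $m\in B^{-r_1}_{11}$ with $r_1>1$, and let $m_k=P_km$. For
each $\tau>0$ there is a constant $C$, independent of $k$ and $n$, such that
$$
  \|\Rec_{M_{kn}}(U_n|m_k)-\Rec_M(U|m)\|_{B^t_{11}}
  \le C\big[k^{-\tau}+n^{-(\tilde t-t)/2}\big].
$$
\end{corollary}

\begin{proof}
Condition (\ref{w}) holds for every $w$, and $\gamma_0=6w/(w-r)\to6$ as
$w\to\infty$. This gives (i). For (ii) take $r=r_1+2+2\tau$ and
$w=\tilde r=r+2\tau$. Then $\ell^{(1-r)/2}|\bra\psi_\ell,m\cet|\le K\ell^{-\tau}$
with $K=\|m\|_{B^{-r_1}_{11}}$. Hence Assumption B holds with
$\eta_1(k)=k^{-\tau}$, $\eta_2(n)=n^{-(\tilde t-t)/2}$ and $\eta_3(k)=Kk^{-\tau}$.
As noted after (\ref{rec}), the models $M_{kn}$ and $\Theta_{kn}$ have the same
reconstructor at $m_k$.
\end{proof}

\appendix

\section{On the choice of the index $w$}\label{app:w}

Let $p=1$, $g(u)=u$, $r>d/2$ and $\lambda>0$. We construct an operator $A$ that
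belongs to $L(Y,B^w_{11})$ for every $w$, and orthogonal projections $P_k$ as in
\cite[Assumption B]{LSS}, for which (\ref{goal}) fails with exponent $\lambda$.
Thus the smoothness of $A$ alone cannot determine the exponent.

Choose $\tilde r>r$ with $2\tilde r-d>\lambda(\tilde r-r)$, and let
$A\psi_\ell=e^{-\ell}\psi_\ell$. For each $k$ put
$$
  N=2^{k^2},\qquad \varepsilon=(k/N)^{\tilde r/d-1/2},\qquad
  \phi_k=\varepsilon\psi_k+(1-\varepsilon^2)^{1/2}\psi_N ,
$$
and let $P_k$ be the orthogonal projection onto the span of
$\psi_1,\dots,\psi_{k-1},\phi_k$. In $B^{\tilde r}_{11}$ we have
$\|\phi_k\|\le2\|\psi_N\|$ and $\varepsilon\|\psi_N\|=\|\psi_k\|$. Testing on basis
vectors shows that $P_k$ has norm at most $2$ in this space. The first $k-1$
coefficients of $(I-P_k)v$ vanish, so
$\|I-P_k\|_{B^{\tilde r}_{11}\to B^r_{11}}\le3k^{-(\tilde r-r)/d}$.

Now take $n=k$ and $h=\varepsilon e^{-k}k^{1/2-s/d}$. Let all the data be equal to
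$m=2h^{-1}(1-\varepsilon^2)^{-1/2}\psi_N$. In the continuum model the posterior of
$\xi_k$ is symmetric, so its mean is zero. In the model $\Theta_{kk}$ it has density
proportional to $\exp(-|x|+2x-\frac12h^2x^2)$. The derivative of this density has
integral zero, so the mean is at least $h^{-2}$. Hence, as $k\to\infty$, the two
reconstructors differ in $Y$ by at least $N^{(2\tilde r-d)/d+o(1)}$, whereas
$K=\|m\|_{B^{-r}_{\infty\infty}}=N^{(\tilde r-r)/d+o(1)}$. By the choice of
$\tilde r$, the difference is not $O((1+K)^\lambda)$.

\section{Convergence for general priors}\label{app:general}

Theorems 5 and 7 of \cite{LSS} give convergence without a rate for priors that have
all exponential moments. They are proved there by dominated convergence. We repeat
that argument with a smaller majorant, so that one exponential moment suffices.

Let $U$ take values in a separable Banach space $Y$. Let $S^1\subset H\subset S$ be
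continuously and densely embedded Hilbert spaces, with a pairing on $S^1\times S$
that extends the inner product of $H$ and satisfies
$|\bra v,m\cet|\le\|v\|_{S^1}\|m\|_S$. Let $A\in L(Y,S^1)$, and define $F$ by
(\ref{F}) with $H$ in place of $L^2$.

\begin{proposition}
Let $T_n\in L(Y)$ and $P_k\in L(S^1)$ have norms at most $C_0$, where $C_0\ge1$.
Suppose that $T_nu\to u$ in $Y$ and $P_kAu\to Au$ in $S^1$ for every $u\in Y$, and
that $m_k\to m$ in $S$. Let $g$ be a continuous map from $Y$ into a separable
Banach space with $\|g(u)\|\le ce^{c\|u\|_Y}$. If $\E e^{\lambda\|U\|_Y}<\infty$
for some $\lambda>cC_0$, then $F(m_k,P_kAT_n,T_n)\to F(m,A,I)$ as $k,n\to\infty$,
and both partial limits exist.
\end{proposition}

\begin{proof}
Let $\Phi_{kn}$ be the function in (\ref{F}) for $m_k$ and $P_kAT_n$. For every
$z\in H$, writing $m_k=z+(m_k-z)$ and completing the square gives
$$
  \Phi_{kn}(u)\le\tfrac12\|z\|_H^2+C_0^2\|A\|\,\|m_k-z\|_S\|u\|_Y .
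$$
The sequence $(m_k)$ is relatively compact in $S$, so finitely many points $z\in H$
approximate all its terms to any prescribed accuracy. Hence
$\Phi_{kn}(u)\le C+(\lambda-cC_0)\|u\|_Y$ for all $k$ and $n$. Both integrands in
(\ref{F}) are then dominated by a multiple of $e^{\lambda\|U\|_Y}$. They converge
pointwise in each of the three limits, and the limiting denominators are positive.
\end{proof}

\end{document}
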